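\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\ii{\mathrm{i}}
\newcommand\eps{\varepsilon}
\newcommand\cF{\mathcal F}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\muise{\mu_{\mathrm{ISE}}}
\newcommand\hmuise{\widehat\mu_{\mathrm{ISE}}}
\newcommand\fise{f_{\mathrm{ISE}}}
\newcommand\hX{\widehat X_n}
\newcommand\hg{\widehat g_n}

\begin{document}

\title[The local limit law for embedded trees]
{A short proof of the local limit law\\ for embedded trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou and Janson showed that the rescaled vertical profile
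of a random binary tree converges in distribution, in the uniform
topology, to the density of ISE. We give a short proof. By a counting
identity, the Fourier transform of the second difference of the
profile is essentially a sum of the steps of a random Dyck path, each
weighted by a number of modulus one that depends only on the earlier
steps. Such a sum is $O(\sqrt n)$ in $L^2$, and Fourier inversion then
turns the known convergence of measures into convergence of densities.

The existence and H\"older continuity of the density are obtained
along the way. The method also gives the extension, due to Devroye
and Janson, to conditioned Galton--Watson trees with independent
displacements.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In a \emph{binary tree}, a node may have a left child, a right child,
both or neither; the tree is \emph{complete} if no node has exactly
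one child. In the \emph{natural labelling} $\ell$, the root gets the
label $0$, and the left and right children of a node labelled $j$ get
the labels $j-1$ and $j+1$.

Let $T_n$ be drawn uniformly either from the binary trees with $n$
nodes or, for odd $n$, from the complete ones. Put $\gamma:=2^{-1/4}$
in the first case and $\gamma:=1$ in the second. The \emph{vertical
profile} of $T_n$ is the sequence
$X_n(j):=\#\{v\in T_n:\ell(v)=j\}$, $j\in\Z$. Its global behaviour is
described by a theorem of Marckert \cite[Theorem~5]{Marckert}:
\begin{equation}\label{global}
 \mu_n:=\frac1n\sum_{v\in T_n}\delta_{h\ell(v)}\dto\muise,
 \qquad h=h_n:=\gamma n^{-1/4},
\end{equation}
for the weak topology on probability measures on $\R$. Here $\muise$
is Aldous's integrated superbrownian excursion, normalized as in
\cite{Aldous}. It is the image of Lebesgue measure on $[0,1]$ under a
random continuous function, the head of the Brownian snake. (Marckert
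treats complete trees. A binary tree with $n$ nodes is the set of
internal nodes of a complete one with $2n+1$ nodes, and each of these
internal nodes has two children with labels within $1$ of its own.
This gives the other case, and the factor $2^{-1/4}$.)

The main theorem of Bousquet-M\'elou and Janson \cite{BMJ} strengthens
\eqref{global} to uniform convergence of the rescaled profile to the
density of $\muise$. Their proof bounds the Fourier transform of the
profile by computing the generating function of trees with two marked
nodes and carrying out a singularity analysis that is uniform in the
frequency. This bound, a Sobolev embedding and a limit theorem for the
extreme labels give tightness, and a measure-theoretic lemma
identifies the limit.

Devroye and Janson \cite{DJ} extended the Fourier bound, again by
singularity analysis, to conditioned Galton--Watson trees with
independent displacements, and concluded as in \cite{BMJ}. For such
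trees, under stronger moment assumptions, Le Gall and Lin \cite{LGL}
proved finite-dimensional convergence away from the origin in
dimensions up to three. For binary trees, Chapuy and Marckert
\cite{CM} used moment estimates to show that the discrete derivative
of the profile converges too.

We keep from \cite{BMJ} the starting point \eqref{global} and the idea
of bounding the Fourier transform, but we replace both halves of the
argument. The bound is derived from a counting identity and the ballot
formula, with no generating functions or complex analysis. The theorem
is then deduced by dominated convergence, as in the classical proof of
the local central limit theorem \cite[Section XV.5]{Feller}. This step
needs no tightness argument, no information on the extreme labels, and
no prior knowledge that $\muise$ has a density.

Our counting identity is a discrete relative of the Tanaka formula for
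super-Brownian motion \cite{AL}, which represents the local time by a
martingale; see also \cite{Hong,LGP}. A link between second
differences of the profile and sums of centred variables also appears
in \cite{CM}, where it is read off from an enumeration formula of
Bousquet-M\'elou and Chapuy \cite{BMC}; see \cite{DMD} for a
probabilistic approach to such formulas. The point of the present
proof is that, in depth-first order, fixing the size of the tree
perturbs the martingale by a drift whose total variation is only
$O(\sqrt n)$, and that this estimate does not involve the labels.

The results are stated in Section~\ref{S:results}. The entire proof of
the main theorem is contained in Sections \ref{S:main}
and~\ref{S:key}. The last two sections are supplements, on the
regularity of the density and on other families of trees.

\smallskip
We write $\|Z\|_2:=(\E|Z|^2)^{1/2}$ for a complex random variable $Z$,
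and $x^-:=\max(-x,0)$. The Fourier transform of a finite measure is
$\widehat\mu(y):=\int e^{\ii xy}\,d\mu(x)$, and likewise for
integrable functions. The letters $C$ and $c$ stand for positive
constants that depend only on the tree model and may change from line
to line.

\section{The local limit theorems}\label{S:results}

Let $\bar X_n(x):=\sum_j X_n(j)\max(1-|x-j|,0)$ be the piecewise
linear interpolation of the profile, and rescale it to the probability
density
\[
 g_n(x):=\frac1{nh}\,\bar X_n(x/h)
 =\frac1n\gamma^{-1}n^{1/4}\bar X_n\bigl(\gamma^{-1}n^{1/4}x\bigr).
\]
We regard $g_n$ as a random element of $C_0(\R)$, the space of
continuous functions vanishing at infinity, with the supremum norm.
The main theorem is the following \cite[Theorem~3.1]{BMJ}.

\begin{theorem}\label{T:main}
Almost surely, $\muise$ has a density $\fise\in C_0(\R)$. For
naturally labelled random binary trees, and for naturally labelled
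random complete binary trees,
\begin{equation}\label{local}
 g_n\dto\fise\quad\text{in }C_0(\R),\qquad n\to\infty.
\end{equation}
Equivalently, $n^{-3/4}\bar X_n(n^{1/4}x)\dto\gamma\fise(\gamma x)$ in
$C_0(\R)$.
\end{theorem}

The two forms agree because
$n^{-3/4}\bar X_n(n^{1/4}x)=\gamma g_n(\gamma x)$. The proof also
yields the properties of the limit found in \cite[Theorem~2.1]{BMJ}.
(Stronger regularity is now known \cite{CM}.)

\begin{theorem}\label{T:reg}
Almost surely, $\fise$ is compactly supported, H\"older continuous of
every order $\alpha<1$, and absolutely continuous with
$\fise'\in L^p(\R)$ for all $2\le p<\infty$.
\end{theorem}

Finally, let $\xi$ be a non-negative integer valued random variable
with mean $1$ and variance $\sigma_\xi^2\in(0,\infty)$. Let $\eta$ be
an integer valued random variable with mean $0$ and variance
$\sigma_\eta^2\in(0,\infty)$, whose support generates the group $\Z$.
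Take for $T_n$ a Galton--Watson tree with offspring law $\xi$
conditioned to have $n$ nodes, for those $n$ for which this is
possible. Put independent copies of $\eta$ on its edges, and let
$\ell(v)$ be their sum along the path from the root to $v$. The global
limit law \eqref{global} is known in this setting, with
$\gamma:=\sigma_\eta^{-1}\sigma_\xi^{1/2}$; see \cite{Aldous,JM}. The
local version was proved for two families of plane trees in
\cite[Theorem~3.6]{BMJ}, conjectured there in general, and established
in \cite{DJ}.

\begin{theorem}\label{T:GW}
The convergence \eqref{local} holds for these randomly labelled
conditioned Galton--Watson trees.
\end{theorem}

\section{From measures to densities: Proof of Theorem \ref{T:main}}
\label{S:main}

Put $\hX(u):=\sum_{v\in T_n}e^{\ii u\ell(v)}$. Apart from
\eqref{global}, all we need to know about the trees is the next
estimate. Up to the value of the constant, it is equivalent to
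\cite[Lemma~7.3]{BMJ}; we prove it from scratch in
Section~\ref{S:key}.

\begin{lemma}\label{L:key}
For both kinds of binary trees, all $n$ and all real $u$,
\[
 (1-\cos u)\,\|\hX(u)\|_2\le12\sqrt n.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
The function $\max(1-|x|,0)$ has Fourier transform
$K(u):=2(1-\cos u)/u^2$, with $K(0)=1$. Hence
\begin{equation}\label{hg}
 \hg(y)=K(hy)\,\widehat\mu_n(y)=n^{-1}K(hy)\,\hX(hy).
\end{equation}
Since $|\hg|\le1$ and $nh^2=\gamma^2\sqrt n$, Lemma~\ref{L:key} gives
\begin{equation}\label{dom}
 \E|\hg(y)|\le\|\hg(y)\|_2\le\Psi(y):=\min(1,Cy^{-2}),
 \qquad y\in\R.
\end{equation}

By Skorohod's representation theorem \cite[Theorem~4.30]{Kallenberg},
we may assume that the convergence in \eqref{global} holds almost
surely; note that $g_n$ is a function of $\mu_n$. Fix $y$. By
\eqref{hg}, $\hg(y)\to\hmuise(y)$ a.s., and thus, all these variables
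being bounded by $1$,
\[
 \E|\hg(y)-\hmuise(y)|\to0
 \qquad\text{and}\qquad
 \E|\hmuise(y)|\le\Psi(y).
\]
As $\Psi$ is integrable, $\hg$ and $\hmuise$ are a.s.\ integrable. By
Fourier inversion and the Riemann--Lebesgue lemma, $\muise$ has the
density
\begin{equation}\label{inv}
 \fise(x):=\frac1{2\pi}\int_\R e^{-\ii xy}\,\hmuise(y)\,dy,
\end{equation}
which belongs to $C_0(\R)$. The same formula recovers $g_n$ from
$\hg$. Therefore
\[
 \E\sup_x|g_n(x)-\fise(x)|
 \le\frac1{2\pi}\int_\R\E|\hg(y)-\hmuise(y)|\,dy\to0,
\]
because the integrand tends to $0$ and is at most $2\Psi(y)$. This
proves \eqref{local}.
\end{proof}

\begin{remark}\label{R:L1}
Only first moments were used. Thus \eqref{local} holds for any integer
labelled random trees that satisfy \eqref{global} and
\begin{equation}\label{L1}
 (1-\cos u)\E|\hX(u)|\le C\sqrt n,\qquad u\in\R.
\end{equation}
\end{remark}

\section{Proof of Lemma \ref{L:key}}\label{S:key}

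A \emph{Dyck path} of (even) length $N$ is a sequence
$\eps_1,\dots,\eps_N\in\{\pm1\}$ with non-negative partial sums and
total sum $0$. We first show that the steps of a random Dyck path,
when given predictable weights, satisfy the same bound as independent
signs, up to a constant.

\begin{lemma}\label{L:dyck}
Let $(\eps_i)$ be a uniformly random Dyck path of length $N$. If each
$H_i$ is a complex function of $\eps_1,\dots,\eps_{i-1}$ with
$|H_i|\le1$, then
\[
 \Bigl\|\sum_{i=1}^N H_i\eps_i\Bigr\|_2\le10\sqrt N.
\]
\end{lemma}

\begin{proof}
Let $d_i:=\E(\eps_i\mid\eps_1,\dots,\eps_{i-1})$. Since
$|d_i|=d_i+2d_i^-$ and $\sum\eps_i=0$,
\begin{equation}\label{split}
\begin{split}
 \Bigl|\sum H_i\eps_i\Bigr|
 &\le\Bigl|\sum H_i(\eps_i-d_i)\Bigr|+\sum|d_i|\\
 &=\Bigl|\sum H_i(\eps_i-d_i)\Bigr|+\sum(d_i-\eps_i)+2\sum d_i^-.
\end{split}
\end{equation}
The first two sums in the last line consist of martingale differences
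with second moments at most $1$. By orthogonality, each has norm at
most $\sqrt N$. It remains to show that $\|\sum d_i^-\|_2\le4\sqrt N$.

Put $S_i:=1+\eps_1+\dots+\eps_i\ge1$. By the ballot formula, the number
of positive paths from $s$ to $1$ with $r$ steps $\pm1$ is
$b(s,r)=\frac{s}{r+1}\binom{r+1}{(r+1-s)/2}$. Condition on the first
$i-1$ steps, and let $s:=S_{i-1}$ and $r:=N+1-i$. Then $\eps_i=1$ with
probability
\[
 \frac{b(s+1,r-1)}{b(s,r)}=\frac{(s+1)(r+1-s)}{2sr},
\]
a formula familiar from the random generation of Dyck paths \cite{AS}.
Hence
\begin{equation}\label{drift}
 d_i=\frac{r+1-s^2}{sr},
 \qquad\text{and so}\qquad
 -\frac sr\le d_i\le\frac1s.
\end{equation}
The upper bound gives $\E S_i^2-\E S_{i-1}^2=1+2\E(S_{i-1}d_i)\le3$ for
every $i$, whence $\E S_r^2\le1+3r\le4r$. Reversing time preserves the
law of $(S_0,\dots,S_N)$, so $S_{i-1}$ is distributed as $S_r$. The
lower bound in \eqref{drift} now gives
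$\|d_i^-\|_2\le\|S_r\|_2/r\le2/\sqrt r$, and
$\sum_{r=1}^N2/\sqrt r\le4\sqrt N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:key}]
Take a uniformly random complete binary tree with $2m+1$ nodes. Its
internal nodes form a uniformly random binary tree with $m$ nodes,
carrying the same labels. So the two sums to be estimated are
\[
 A:=\sum_{v\text{ internal}}e^{\ii u\ell(v)}
 \qquad\text{and}\qquad
 B:=\sum_{\text{all }v}e^{\ii u\ell(v)}.
\]
List the nodes as $v_1,\dots,v_{2m+1}$ in depth-first order (root, left
subtree, right subtree). Let $\eps_i:=1$ if $v_i$ is internal and
$\eps_i:=-1$ if it is a leaf, and put
\[
 D:=\sum_{i=1}^{2m+1}e^{\ii u\ell(v_i)}\eps_i=2A-B.
\]
Every node but the root is the left or the right child of an internal
node, so $B=1+2A\cos u$. Solving for $A$ and $B$, we obtain the
counting identity
\begin{equation}\label{identity}
 (1-\cos u)A=\tfrac12(1+D),
 \qquad
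 (1-\cos u)B=1+D\cos u.
\end{equation}

The map from the tree to $(\eps_1,\dots,\eps_{2m})$ is the standard
bijection onto Dyck paths of length $2m$. Moreover, the position of
$v_i$, and hence its label, is determined by $\eps_1,\dots,\eps_{i-1}$.
Indeed, write nodes as words in the letters $L$ and $R$. If $v_j$ is
internal, then $v_{j+1}=v_jL$, and if $v_j=wLR^k$ is a leaf, then
$v_{j+1}=wR$. We may thus apply Lemma~\ref{L:dyck} with
$H_i=e^{\ii u\ell(v_i)}$ to all terms of $D$ but the last, and we get
$\|D\|_2\le10\sqrt{2m}+1$. By \eqref{identity},
\begin{align*}
 (1-\cos u)\|A\|_2&\le1+5\sqrt{2m}\le12\sqrt m, && m\ge1,\\
 (1-\cos u)\|B\|_2&\le2+10\sqrt{2m}\le12\sqrt{2m+1}, && m\ge0.
\end{align*}
This proves the lemma, and with it Theorem~\ref{T:main}.
\end{proof}

\section{Regularity of the density: Proof of Theorem \ref{T:reg}}
\label{S:reg}

The measure $\muise$ is carried by a continuous image of $[0,1]$, so
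its support is compact. Letting $n\to\infty$ in \eqref{dom} gives
$\|\hmuise(y)\|_2\le\Psi(y)$. Hence, for $0<\alpha<1$ and $1<q\le2$,
the integrals
\[
 I_\alpha:=\int_\R|y|^\alpha|\hmuise(y)|\,dy
 \qquad\text{and}\qquad
 J_q:=\int_\R|y\,\hmuise(y)|^q\,dy
\]
have finite expectations. Almost surely they are finite for all
rational $\alpha$ and $q$ in these ranges, and therefore for all. By
\eqref{inv} and $|e^{\ii a}-e^{\ii b}|\le2|a-b|^\alpha$, we have
$|\fise(x)-\fise(x')|\le I_\alpha|x-x'|^\alpha$. The distributional
derivative of $\fise$ has Fourier transform $-\ii y\hmuise(y)\in L^q$,
so by the Hausdorff--Young inequality it is a function in $L^p$, where
$1/p+1/q=1$. In particular, $\fise$ is absolutely continuous. \qed

\section{Galton--Watson trees: Proof of Theorem \ref{T:GW}}
\label{S:GW}

We verify \eqref{L1} by the method of Section~\ref{S:key}, and may
assume $n\ge2$. List the nodes of $T_n$ as $v_1,\dots,v_n$ in
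depth-first order, and let $v_i$ have $1+\eps_i$ children. Put
$S_i:=1+\eps_1+\dots+\eps_i$ and $\cF_i:=\sigma(\eps_1,\dots,\eps_i)$.
Let $(W_k)$ be a random walk from $0$ with independent steps
distributed as $\xi-1$. We use three standard facts; see
\cite[Chapter~6]{Pitman} and \cite[Sections 1.4 and~2.1]{Kolchin}.
\begin{enumerate}
\item[(a)] The path $(S_i)_{i=0}^n$ is distributed as
$(1+W_i)_{i=0}^n$ conditioned to hit $0$ for the first time at time
$n$.
\item[(b)] (Cycle lemma.) For $s,r\ge1$, the walk $s+W$ first hits $0$
at time $r$ with probability $q(s,r)=\frac sr\P(W_r=-s)$. A symmetric
function of $\eps_1,\dots,\eps_n$ is distributed as the same function
of the first $n$ steps of $W$, given $W_n=-1$.
\item[(c)] (Local central limit theorem.) We have
$\P(W_k=j)\le Ck^{-1/2}$ for all $j$ and $k\ge1$, and
$\P(W_n=-1)\ge cn^{-1/2}$ whenever $T_n$ exists.
\end{enumerate}

\begin{lemma}\label{L:GW}
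If each $H_i$ is $\cF_{i-1}$-measurable and $|H_i|\le1$, then
\[
 \E\Bigl|\sum_{i=1}^nH_i\eps_i\Bigr|\le C\sqrt n.
\]
\end{lemma}

\begin{proof}
Let $d_i:=\E(\eps_i\mid\cF_{i-1})$. By orthogonality, (b) and (c),
\[
\begin{split}
 \Bigl\|\sum H_i(\eps_i-d_i)\Bigr\|_2^2
 &\le\E\sum\eps_i^2\\
 &=n\sum_j j^2\,\P(W_1=j)\frac{\P(W_{n-1}=-1-j)}{\P(W_n=-1)}\le Cn.
\end{split}
\]
Since $\E\sum d_i=-1$, we also have $\E\sum|d_i|\le2\E\sum d_i^-$. So
it suffices to show that $\E\sum d_i^-\le C\sqrt n$.

Condition on $\cF_{n-r}$, where $2\le r\le n$, and let $s:=S_{n-r}$.
Let $Y\ge0$ have the law of $s+W_1$ given $W_r=-s$. By exchangeability
of the steps, $\E Y=s(r-1)/r$. By (a) and (b), the conditional
probability that $S_{n-r+1}=t$, for $t\ge1$, is
\[
 \P(W_1=t-s)\frac{q(t,r-1)}{q(s,r)}=\frac{t\,\P(Y=t)}{\E Y}.
\]
This distribution has mean $\E Y^2/\E Y\ge\E Y$. Thus
\[
 \E(S_{n-r+1}\mid\cF_{n-r})\ge\frac{r-1}r\,S_{n-r},
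\]
which is trivially true for $r=1$ too. With $a_r:=\E S_{n-r}/r$, it
follows that $\E d_{n-r+1}^-\le a_r$ and that $a_1\ge\dots\ge a_n$.
Hence $\E\sum d_i^-\le3\sum_{r\le n/2}a_r$, and we need only prove that
$a_r\le Cr^{-1/2}$ for $r\le n/2$.

Let $k:=n-r\ge n/2$ and, for $s\ge1$,
\[
 p(s):=\P(W_1,\dots,W_k\ge0,\ W_k=s-1).
\]
Fix $b\ge1$ with $\P(W_1=b)>0$. Putting a step $b$ in front of a path
in this event produces $k+1$ steps with positive partial sums and
total $t:=s-1+b\le bs$. An integer sequence with total $t>0$ has at
most $t$ cyclic shifts with positive partial sums, since their starting
points cut the cycle into arcs each of sum at least $1$. Consequently,
\[
 \P(W_1=b)\,p(s)\le\frac t{k+1}\P(W_{k+1}=t)\le Csn^{-3/2}.
\]
By (a), (b) and (c),
\[
 \P(S_{n-r}=s)=\frac{p(s)\,q(s,r)}{q(1,n)}\le\frac{Cs^2}{r}\P(W_r=-s),
\]
so $a_r\le Cr^{-2}\E(W_r^-)^3$. Finally, $W_1\ge-1$, and
$e^x\le1+x+x^2$ for $x\le1$. Hence
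\[
 \E(W_r^-/\sqrt r)^3\le6\E e^{-W_r/\sqrt r}
 \le6(1+\sigma_\xi^2/r)^r\le C,
\]
which gives $a_r\le Cr^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:GW}]
For $i\ge2$, let $v_i'$ be the parent of $v_i$ and
$\eta_i:=\ell(v_i)-\ell(v_i')$. The $\eta_i$ are independent copies of
$\eta$, independent of the unlabelled tree. Put
$\varphi(u):=\E e^{\ii u\eta}$ and
\[
 D:=\sum_{i=1}^ne^{\ii u\ell(v_i)}\eps_i,
 \qquad
 M:=\sum_{i=2}^ne^{\ii u\ell(v_i')}\bigl(e^{\ii u\eta_i}-\varphi(u)\bigr).
\]
Since $v_i$ is the parent of $1+\eps_i$ nodes,
$\sum_{i\ge2}e^{\ii u\ell(v_i')}=\hX(u)+D$. Therefore
$M=\hX(u)-1-\varphi(u)(\hX(u)+D)$, and the analogue of
\eqref{identity} is
\[
 (1-\varphi(u))\,\hX(u)=1+\varphi(u)D+M.
\]
Given the tree, $M$ is a sum of martingale differences with second
moments $1-|\varphi(u)|^2\le1$, so $\E|M|\le\sqrt n$. Given
$\eta_2,\dots,\eta_n$, the label $\ell(v_i)$ is a function of
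$\eps_1,\dots,\eps_{i-1}$, because these numbers determine the parents
of $v_2,\dots,v_i$. Lemma~\ref{L:GW}, applied conditionally, gives
$\E|D|\le C\sqrt n$. Thus $|1-\varphi(u)|\E|\hX(u)|\le C\sqrt n$.

As the support of $\eta$ generates $\Z$, we have $\varphi(u)=1$ only
for $u\in2\pi\Z$. The periodic function $(1-\varphi(u))/(1-\cos u)$
tends to $\sigma_\eta^2>0$ at these points, so its modulus is bounded
away from $0$. This proves \eqref{L1}, and the theorem follows by
Remark~\ref{R:L1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
R.~J. Adler and M. Lewin,
Local time and Tanaka formulae for super Brownian and super stable
processes.
\emph{Stochastic Process. Appl.} \textbf{41} (1992), 45--67.

\bibitem{Aldous}
D. Aldous,
Tree-based models for random distribution of mass.
\emph{J. Statist. Phys.} \textbf{73} (1993), 625--641.

\bibitem{AS}
D.~B. Arnold and M.~R. Sleep,
Uniform random generation of balanced parenthesis strings.
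\emph{ACM Trans. Program. Lang. Syst.} \textbf{2} (1980), 122--128.

\bibitem{BMC}
M. Bousquet-M\'elou and G. Chapuy,
The vertical profile of embedded trees.
\emph{Electron. J. Combin.} \textbf{19} (2012), no.~3, Paper 46.

\bibitem{BMJ}
M. Bousquet-M\'elou and S. Janson,
The density of the ISE and local limit laws for embedded trees.
\emph{Ann. Appl. Probab.} \textbf{16} (2006), 1597--1632.
arXiv:math/0509322.

\bibitem{CM}
G. Chapuy and J.-F. Marckert,
Note on the density of ISE and a related diffusion.
\emph{Ann. Inst. Henri Poincar\'e D} \textbf{12} (2025), 475--516.

\bibitem{DMD}
V. Dan and A. Metz-Donnadieu,
Probabilistic counting of labelled trees with prescribed vertical edge
profile. Preprint, 2026. arXiv:2611.12525.

\bibitem{DJ}
L. Devroye and S. Janson,
Distances between pairs of vertices and vertical profile in
conditioned Galton--Watson trees.
\emph{Random Struct. Alg.} \textbf{38} (2011), 381--395.

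\bibitem{Feller}
W. Feller,
\emph{An Introduction to Probability Theory and Its Applications},
Vol.~II. 2nd ed., Wiley, New York, 1971.

\bibitem{Hong}
J. Hong,
Improved H\"older continuity near the boundary of one-dimensional
super-Brownian motion.
\emph{Electron. Commun. Probab.} \textbf{24} (2019).

\bibitem{JM}
S. Janson and J.-F. Marckert,
Convergence of discrete snakes.
\emph{J. Theoret. Probab.} \textbf{18} (2005), 615--645.

\bibitem{Kallenberg}
O. Kallenberg,
\emph{Foundations of Modern Probability}.
2nd ed., Springer, New York, 2002.

\bibitem{Kolchin}
V.~F. Kolchin,
\emph{Random Mappings}.
Optimization Software, New York, 1986.

\bibitem{LGL}
J.-F. Le Gall and S. Lin,
The range of tree-indexed random walk in low dimensions.
\emph{Ann. Probab.} \textbf{43} (2015), 2701--2728.

\bibitem{LGP}
J.-F. Le Gall and E. Perkins,
A stochastic differential equation for local times of super-Brownian
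motion.
\emph{Ann. Probab.} \textbf{53} (2025), 355--390.

\bibitem{Marckert}
J.-F. Marckert,
The rotation correspondence is asymptotically a dilatation.
\emph{Random Struct. Alg.} \textbf{24} (2004), 118--132.

\bibitem{Pitman}
J. Pitman,
\emph{Combinatorial Stochastic Processes}.
Lecture Notes in Math. \textbf{1875}, Springer, Berlin, 2006.

\end{thebibliography}

\end{document}
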